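\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bD}{\mathbf{D}^{\mathrm b}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RHom}{RHom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

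\title{Grothendieck groups and negative $K$-theory of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, as the rank grows, almost every complex Schubert variety of classical type has an uncountable Grothendieck group of vector bundles and nonzero negative $K$-groups.
Such a variety has no tilting object and no Kawamata decomposition.
For the Schubert divisor in a Grassmannian we determine exactly which negative $K$-groups vanish and when the Grothendieck group is finitely generated.
The same phenomena occur in the affine Grassmannian, and they disappear in torus-equivariant $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study perfect complexes on singular Schubert varieties.
We are interested in two questions: whether their category can be described in terms of finite-dimensional algebras, and whether its Grothendieck group is governed by the Bruhat cells.

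Both questions have a positive answer for the ambient flag varieties, which carry full exceptional collections by a theorem of Samokhin and van der Kallen~\cite{SvdK}.
For a singular variety, the usual substitute for an exceptional collection is a semiorthogonal decomposition involving derived categories of finite-dimensional algebras, known as a Kawamata decomposition~\cite{KPS}.
Decompositions of this kind have been constructed for many rational surfaces~\cite{KKS} and for certain cones over Fano varieties~\cite{KP}.
Two of the earliest examples, the quadric cones of dimensions two and three~\cite{Kaw}, are Schubert varieties.

The known computations of $K$-theory point in the same direction.
The topological $K$-theory of a Schubert variety has a basis indexed by cells, see~\cite{KK}.
The same holds for the Grothendieck group of coherent sheaves and for homotopy $K$-theory.
L\"owit~\cite{Lo1,Lo2} studied invariants of finite and affine Schubert varieties that are insensitive to nilpotent thickenings, as well as the $K$-theory of their perfections.
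None of this determines the Grothendieck group $K_0(X)$ of algebraic vector bundles on a complex Schubert variety~$X$.
To our knowledge, it was not known whether this group is always finitely generated, or whether the negative $K$-groups always vanish.

\medskip

We show that both questions have a negative answer, and that the failure is the rule.
Our main result (Theorem~\ref{theorem:typical}) concerns the Schubert varieties $X_w \subset G/B$, where $G$ is a simple group of classical type and rank~$\ell$.
It says that the proportion of those $w$ for which $K_0(X_w)$ is finitely generated decays exponentially in~$\ell$.
The same then holds for the existence of a tilting object or of a Kawamata decomposition.
Moreover, there is a constant $c > 0$ such that, for a proportion of $w$ tending to~$1$, all the groups
\begin{equation*}
K_0(X_w),\quad K_{-1}(X_w),\quad \dots,\quad K_{-\lfloor c\ell \rfloor}(X_w)
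\end{equation*}
have uncountable rank.

We start with the Schubert divisor $X \subset \Gr(r,n)$, for which the result is sharp (Corollary~\ref{corollary:divisor}).
The group $K_0(X)$ is finitely generated if and only if $r(n-r) < 2n$, and for $i \ge 1$ we have
\begin{equation*}
K_{-i}(X) \ne 0 \quad\Longleftrightarrow\quad i \le r(n-r) - 2n.
\end{equation*}
For instance, the Schubert divisor in $\Gr(3,10)$ has $K_{-1}(X) \cong \CC$.

The reason is that $X$ is a hyperplane section of the Grassmannian.
Smooth hyperplane sections of large Grassmannians carry Hodge structures of Calabi--Yau type, as was found by Debarre and Voisin~\cite{DV} for $\Gr(3,10)$ and studied further in~\cite{Kuz,BFM}.
We show in Theorem~\ref{theorem:hyperplane} that the extreme Hodge class is present in the Hochschild homology of every hyperplane section, and that nothing lies below it.
A variety paved by affine spaces has no room for this class in its cdh cohomology, so the class has to appear in $K$-theory (Theorem~\ref{theorem:paved}).
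This last step follows the method of Corti\~nas, Haesemeyer, Walker and Weibel~\cite{CHWW}, who used it to explain Gubeladze's toric varieties with huge Grothendieck groups~\cite{Gu}.

To pass from divisors to other Schubert varieties we prove a localization formula (Theorem~\ref{theorem:localization}).
It implies that the Hochschild homology of a Schubert variety contains that of the fixed locus of any dominant cocharacter.
The decomposition by weights used in its proof comes from the theory of derived categories of GIT quotients~\cite{HL}.
The formula has two further consequences.
First, the torus-equivariant $K$-theory of every Schubert variety is free, with a basis indexed by cells (Corollary~\ref{corollary:equivariant}).
Second, negative $K$-groups also occur for closures of $\GL_n(\CC[[z]])$-orbits in the affine Grassmannian (Proposition~\ref{proposition:affine}).

Our results are obstructions.
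We do not decide whether a Schubert variety with finitely generated Grothendieck group must have a Kawamata decomposition.

\medskip

Here is the plan.
Section~\ref{section:preliminaries} collects the general facts that we use.
Section~\ref{section:divisor} deals with hyperplane sections of Grassmannians, and Section~\ref{section:k-theory} with the $K$-theory of paved varieties.
The localization formula is proved in Section~\ref{section:localization} and applied in Section~\ref{section:families}.

\medskip

{\bf Conventions.}
We work over $\CC$.
We write $\Perf(X)$ for the DG category of perfect complexes on $X$ and $\bD(X)$ for the bounded derived category of coherent sheaves.
Pullbacks, pushforwards and exterior powers of complexes are derived.
We write $K(X)$ for the nonconnective $K$-theory spectrum of~\cite{TT}; for projective $X$ the group $K_0(X)$ is the Grothendieck group of vector bundles.
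The rank of an abelian group $A$ is $\dim_\QQ (A \otimes \QQ)$.
Schubert varieties carry the reduced scheme structure.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Hochschild homology}

Let $X$ be a nonempty projective scheme.
Its Hochschild homology over $\CC$ agrees with that of $\Perf(X)$ by~\cite{Ke}, and by~\cite{BF} it is given by
\begin{equation}
\label{eq:hkr}
\HH_m(X) \cong \bigoplus_{p \ge 0} H^{p-m}(X,\Lambda^p\LL_X),
\end{equation}
where $\LL_X$ is the cotangent complex.
In particular, $\HH_0(X) \ne 0$, and $\HH_m(X) = 0$ for $m < -\dim X$.

\begin{definition}
We set $\delta(X) := \max\{ m \mid \HH_{-m}(X) \ne 0 \} \ge 0$.
\end{definition}

\begin{lemma}
\label{lemma:delta}
We have $\delta(X \times X') = \delta(X) + \delta(X')$.
If $\widetilde X \to X$ is an iterated projectivization of vector bundles, then $\delta(\widetilde X) = \delta(X)$.
\end{lemma}
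\begin{proof}
The first equality follows from the K\"unneth formula.
The second holds because $\HH_\bullet(\widetilde X)$ is a direct sum of copies of $\HH_\bullet(X)$, by the projective bundle formula.
\end{proof}

\subsection{Paved varieties and Kawamata decompositions}

A reduced projective scheme $X$ is {\sf paved} if it is defined over $\QQ$ and has a chain of reduced closed subschemes
\begin{equation*}
\varnothing = X_0 \subset X_1 \subset \dots \subset X_c = X
\end{equation*}
whose successive differences, the {\sf cells}, are affine spaces.
Schubert varieties in flag varieties and in affine Grassmannians are paved.

Following~\cite{KPS}, by a {\sf Kawamata decomposition} we mean a pair of semiorthogonal decompositions
\begin{equation*}
\bD(X) = \langle \cA, \bD(R_1), \dots, \bD(R_m) \rangle,
\qquad
\Perf(X) = \langle \cA, \Perf(R_1), \dots, \Perf(R_m) \rangle,
\end{equation*}
where the $R_i$ are finite-dimensional algebras and the common component $\cA$ may be zero.
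A {\sf tilting object} is a generator of $\Perf(X)$ with no self-extensions in nonzero degrees.

\begin{lemma}
\label{lemma:obstruction}
If a paved scheme $X$ has a Kawamata decomposition or a tilting object, then $K_0(X)$ is finitely generated.
\end{lemma}
\begin{proof}
For a finite-dimensional algebra $R$ the group $K_0(\Perf(R))$ is finitely generated.
A tilting object gives an equivalence $\Perf(X) \simeq \Perf(R)$, which settles this case.
In the other case it remains to consider $K_0(\cA)$.
It is a direct summand of $K_0(\bD(X))$, which is generated by the structure sheaves of the closures of the cells.
\end{proof}

\subsection{$K$-theory and cyclic homology}

Let $\KH$ be homotopy $K$-theory.
Let $\HC$ be cyclic homology taken \emph{over $\QQ$}, and let $\HC^\cdh$ be its cdh-fibrant replacement.
Recall that an abstract blowup square is the fiber square formed by a closed subscheme $Z \subset X$ and a proper morphism $X' \to X$ that is an isomorphism over $X \setminus Z$.

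\begin{theorem}[{\cite{Ha,CHSW,CHW}}]
\label{theorem:cdh}
The following hold for schemes of finite type over $\CC$.

\noindent$(1)$ The functors $\KH$ and $\HC^\cdh$ take abstract blowup squares to homotopy cartesian squares, and are invariant under nilpotent thickenings.

\noindent$(2)$ The maps $K(X) \to \KH(X)$ and $\HC(X) \to \HC^\cdh(X)$ are equivalences for smooth $X$.

\noindent$(3)$ If $\cF(X)$ is the homotopy fiber of $\HC(X) \to \HC^\cdh(X)$, there is a long exact sequence
\begin{equation}
\label{eq:k-kh}
\dots \to \KH_{m+1}(X) \to \pi_{m-1}\cF(X) \to K_m(X) \to \KH_m(X) \to \pi_{m-2}\cF(X) \to \dots
\end{equation}
\end{theorem}

\section{Hochschild homology of a Schubert divisor}
\label{section:divisor}

Throughout this section $Y = \Gr(r,n)$, the line bundle $\cO(1)$ defines the Pl\"ucker embedding, and $N = r(n-r) = \dim Y$.

\subsection{Twisted differential forms}

We use Bott's theorem in the following form.

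\begin{theorem}[Snow, \cite{Sn}]
\label{theorem:snow}
Let $j \ge 1$.
Then $H^q(Y,\Omega^p_Y(j)) \ne 0$ if and only if there is a Young diagram with $p$ boxes inside the $r \times (n-r)$ rectangle that has no hook of length $j$ and exactly $q$ hooks of length greater than $j$.
\end{theorem}

\begin{proposition}
\label{proposition:forms}
If $j \ge 0$ and $H^q(Y,\Omega^p_Y(j)) \ne 0$, then $p - q \le jN/n$.
\end{proposition}
\begin{proof}
For $j = 0$ we have $p = q$.
Let $j \ge 1$ and let $\mu$ be a diagram provided by Theorem~\ref{theorem:snow}.
Then $p - q$ is the number of hooks of $\mu$ of length less than $j$.

Consider the set $A = \{\mu_i - i + r \mid i \ge 1\} \subset \ZZ$.
It consists of all negative integers and $r$ integers from $[0,n-1]$.
The boxes of $\mu$ correspond to pairs $x < y$ with $x \notin A$ and $y \in A$, and the hook length of such a box is $y - x$.
As there is no hook of length $j$, we have $A - j \subset A$.
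In each residue class modulo $j$ take the smallest integer outside $A$, and call these integers $c_1 < \dots < c_j$.
An integer congruent to $c_s$ lies in $A$ exactly when it is less than $c_s$.
Therefore $0 \le c_s \le n + j - 1$ and $\sum_s \lfloor c_s/j \rfloor = r$.
Setting $u_s = c_s - (s-1)$, we obtain
\begin{equation*}
0 \le u_1 \le \dots \le u_j \le n,
\qquad
u_1 + \dots + u_j = jr.
\end{equation*}

For $s \ne t$ let $d_{st} \in [1,j-1]$ be the residue of $c_t - c_s$ modulo $j$.
A hook of length less than $j$ with $x \equiv c_s$ and $y \equiv c_t$ has $y = x + d_{st}$, and the conditions on $x$ are $c_s \le x < c_t - d_{st}$.
So there are no such hooks for $s > t$, and there are $(c_t - c_s - d_{st})/j$ of them for $s < t$.
For fixed $s$ the numbers $d_{st}$ are distinct positive integers, hence $\sum_{t > s} d_{st} \ge \sum_{t > s} (t-s)$.
It follows that
\begin{equation*}
j(p-q) \le \sum_{s < t} (u_t - u_s).
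\end{equation*}
Finally, for $1 \le l \le n$ let $m_l$ be the number of $s$ with $u_s \ge l$.
Then $\sum_l m_l = jr$, and the Cauchy--Schwarz inequality gives
\begin{equation*}
\sum_{s < t} (u_t - u_s) = \sum_{l=1}^n m_l(j - m_l) \le j^2r - \frac{(jr)^2}{n} = \frac{j^2N}{n}. \qedhere
\end{equation*}
\end{proof}

\subsection{Hyperplane sections}

The next theorem makes no assumption on singularities.

\begin{theorem}
\label{theorem:hyperplane}
For every hyperplane section $X \subset Y$ we have
\begin{equation*}
\delta(X) = \max(0,\, N - 2n + 1).
\end{equation*}
If $N > 2n$, the space $\HH_{-\delta(X)}(X)$ is one-dimensional.
\end{theorem}
\begin{proof}
The triangle $\Omega^1_Y\vert_X \to \LL_X \to \cO_X(-1)[1]$ gives a finite filtration on $\Lambda^p\LL_X$ with factors $\Omega^{p-i}_Y(-i)\vert_X[i]$ for $0 \le i \le p$, the last quotient being $\cO_X(-p)[p]$.
We push it forward to $Y$ and refine it using the triangles $\cE \to \cE\vert_X \to \cE(-1)[1]$.
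The factors of the refined filtration are
\begin{equation*}
\Omega^a_Y(-j)[j],
\qquad\text{where $a + j = p + \varepsilon$, \ $\varepsilon \in \{0,1\}$, \ $j \ge \varepsilon$},
\end{equation*}
and its last quotient is $\cO_Y(-p-1)[p+1]$.
By~\eqref{eq:hkr}, the group $H^q(Y,\Omega^a_Y(-j))$ contributes to Hochschild homology in degree
\begin{equation*}
m = p - (q - j) = 2j - \varepsilon - (q - a).
\end{equation*}
This group is dual to $H^{N-q}(Y,\Omega_Y^{N-a}(j))$.
So, if it is nonzero, then $q - a \le jN/n$ by Proposition~\ref{proposition:forms}, and of course $q - a \le N$.
Thus a nonzero contribution has $m = 0$ if $j = 0$, and
\begin{equation}
\label{eq:bound}
m \ge 2j - \varepsilon - \min(j,n)\,N/n
\qquad\text{if $j \ge 1$}.
\end{equation}

If $N < 2n$, the right side of~\eqref{eq:bound} is greater than $-1$, and so $\delta(X) = 0$.

Now let $N \ge 2n$ and set $m_0 = 2n - 1 - N < 0$.
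By~\eqref{eq:bound} all contributions have degree at least~$m_0$, hence $\delta(X) \le -m_0$.
For $p = n - 1$ the projection to the last quotient induces a map
\begin{equation*}
H^{N-n}(X,\Lambda^{n-1}\LL_X) \to H^N(Y,\cO_Y(-n)) \cong \CC.
\end{equation*}
Its source is a summand of $\HH_{m_0}(X)$.
Its cokernel embeds into the next cohomology group of the penultimate step of the filtration.
That group vanishes, since it is built from contributions of degree $m_0 - 1$.
Hence $\HH_{m_0}(X) \ne 0$.

If $N > 2n$, a contribution of degree $m_0$ must have $j = n$, $\varepsilon = 1$ and $q - a = N$.
The only such contribution is the one-dimensional space just considered.
\end{proof}

\section{$K$-theory of paved varieties}
\label{section:k-theory}

\subsection{The comparison theorem}

First we compute the cdh terms in Theorem~\ref{theorem:cdh}.

\begin{lemma}
\label{lemma:cells}
Let $X_1 \subset \dots \subset X_c = X$ be a paving.
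Then $\KH(X)$ is a free $K(\CC)$-module of rank~$c$, and $\HC^\cdh(X)$ is connective.
For every $l$ the maps $\KH_m(X) \to \KH_m(X_l)$, $m \in \ZZ$, and $\HC^\cdh_0(X) \to \HC^\cdh_0(X_l)$ are surjective.
\end{lemma}
\begin{proof}
Let $E$ be $\KH$ or $\HC^\cdh$.
Identify the cell $X_l \setminus X_{l-1}$ with $\PP^d \setminus \PP^{d-1}$, and take the closure of the graph of this identification in $X_l \times \PP^d$.
Both projections from the closure are proper and are isomorphisms over the cell.
By Theorem~\ref{theorem:cdh}(1), the maps $E(X_l) \to E(X_{l-1})$ and $E(\PP^d) \to E(\PP^{d-1})$ have the same homotopy fiber.
By Theorem~\ref{theorem:cdh}(2) and the projective bundle formula, this fiber is the connective spectrum $E(\CC)$.
This proves the claims about $\HC^\cdh$.

For $\KH$ we have obtained fiber sequences of $K(\CC)$-modules
\begin{equation*}
K(\CC) \to \KH(X_l) \to \KH(X_{l-1}).
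\end{equation*}
If the last term is free, its basis lifts to $\KH_0(X_l)$ because $K_{-1}(\CC) = 0$, and the sequence splits.
We conclude by induction.
\end{proof}

The following lemma propagates nonvanishing to higher degrees.

\begin{lemma}
\label{lemma:symbols}
Let $X$ be a projective scheme defined over $\QQ$.
If $K_m(X)$ has an element of infinite order, then $K_{m+l}(X)$ has uncountable rank for every $l \ge 1$.
\end{lemma}
\begin{proof}
We fix a model over $\QQ$ and write $X_R$ for its base change to a $\QQ$-algebra $R$.
We need two standard observations.

First, for a field extension $F \subset F'$ the kernel of $K_\bullet(X_F) \to K_\bullet(X_{F'})$ is torsion.
Indeed, an element of the kernel vanishes over a finitely generated $F$-subalgebra of $F'$, hence over a finite extension of~$F$, and so it is killed by the degree of this extension.

Second, let $R = F[t]_{(t)}$.
The pushforward to $X_F$ of a perfect complex on $X_R$ supported on $\{t = 0\}$ is perfect.
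Composing it with the boundary map of the localization sequence of~\cite{TT}, we get a $K_\bullet(X_F)$-linear map
\begin{equation*}
\partial_t \colon K_\bullet(X_{F(t)}) \to K_{\bullet-1}(X_F).
\end{equation*}
It satisfies $\partial_t(y) = 0$ and $\partial_t(y \cdot \{t\}) = \pm y$ for $y \in K_\bullet(X_F)$.

Now let $x \in K_m(X)$ have infinite order.
It is defined over a finitely generated field $F \subset \CC$.
Divide a transcendence basis of $\CC$ over $F$ into uncountably many disjoint tuples $(t_1,\dots,t_l)$.
We claim that the elements $x \cdot \{t_1,\dots,t_l\}$ are linearly independent over $\QQ$.
By the first observation, a relation among them holds over the field generated over $F$ by the variables involved.
Applying $\partial_{t_1}\cdots\partial_{t_l}$ for one of the tuples kills all other terms, and shows that the coefficient of this tuple is zero.
\end{proof}

\begin{theorem}
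\label{theorem:paved}
Let $X$ be a paved scheme with $c$ cells, and let $\delta = \delta(X)$.

\noindent$(1)$ We have $K_{-i}(X) = 0$ for $i \ge \max(\delta,1)$.

\noindent$(2)$ The group $K_{-i}(X)$ has uncountable rank for $0 \le i < \delta$.

\noindent$(3)$ Assume that $X$ is a term of a paving of a smooth projective variety.
If $\delta = 0$, then $K_0(X) \cong \ZZ^c$.
If $\delta \ge 2$, then $K_{1-\delta}(X) \cong \HH_{-\delta}(X)$.
\end{theorem}
\begin{proof}
By the K\"unneth formula, the Hochschild homology of $X$ over $\QQ$ is $\HH_\bullet(X_\QQ) \otimes_\QQ \Omega^\bullet_{\CC/\QQ}$, while $\HH_\bullet(X) = \HH_\bullet(X_\QQ) \otimes_\QQ \CC$.
So the former vanishes in degrees less than $-\delta$ and equals $\HH_{-\delta}(X)$ in degree $-\delta$.
Since $\HC_m(X) = 0$ for $m < -\dim X$, Connes' exact sequence gives
\begin{equation*}
\HC_m(X) = 0 \quad\text{for $m < -\delta$},
\qquad
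\HC_{-\delta}(X) \cong \HH_{-\delta}(X).
\end{equation*}
By Lemma~\ref{lemma:cells}, the map $\pi_m\cF(X) \to \HC_m(X)$ is bijective for $m \le -2$ and surjective for $m = -1$.
The same lemma gives $\KH_0(X) \cong \ZZ^c$ and $\KH_m(X) = 0$ for $m < 0$.
Therefore~\eqref{eq:k-kh} gives an exact sequence and isomorphisms
\begin{equation}
\label{eq:negative}
\begin{gathered}
K_0(X) \to \KH_0(X) \to \HC_{-2}(X) \to K_{-1}(X) \to 0,
\\
K_{-i}(X) \cong \HC_{-i-1}(X) \quad\text{for $i \ge 2$}.
\end{gathered}
\end{equation}
Part~(1) follows.

By Lemma~\ref{lemma:symbols}, it is enough to prove~(2) for $i = \delta - 1$.
If $\delta \ge 2$, then by~\eqref{eq:negative} the group $K_{1-\delta}(X)$ is the quotient of a nonzero complex vector space by a finitely generated subgroup, so it has uncountable rank.
Let $\delta = 1$.
Then $\HC_{-2}(X) = 0$, so $K_0(X) \to \KH_0(X)$ is surjective.
As $\KH(X)$ is a free $K(\CC)$-module, $K_1(X) \to \KH_1(X)$ is surjective as well.
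Hence $K_0(X)$ contains $\pi_{-1}\cF(X)$, which surjects onto the nonzero complex vector space $\HH_{-1}(X)$.

In~(3), let $Y$ be the ambient smooth variety.
The maps
\begin{equation*}
K_0(Y) = \KH_0(Y) \to \KH_0(X),
\qquad
\HC_0(Y) = \HC_0^\cdh(Y) \to \HC_0^\cdh(X)
\end{equation*}
are surjective by Lemma~\ref{lemma:cells}, and they factor through $K_0(X)$ and $\HC_0(X)$ respectively.
The first surjection and~\eqref{eq:negative} prove the claim for $\delta \ge 2$.
The second shows that $\pi_{-1}\cF(X) \cong \HC_{-1}(X)$.
If $\delta = 0$ this group vanishes, so $K_0(X) \cong \KH_0(X)$.
\end{proof}

\subsection{The Schubert divisor}

The Schubert divisor of $\Gr(r,n)$ parameterizes the subspaces that meet a fixed $(n-r)$-dimensional subspace nontrivially.
It is both a hyperplane section and the complement of the open Bruhat cell.
So Theorems~\ref{theorem:hyperplane} and~\ref{theorem:paved} and Lemma~\ref{lemma:obstruction} give the following.

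\begin{corollary}
\label{corollary:divisor}
Let $X \subset \Gr(r,n)$ be the Schubert divisor and let $e = r(n-r) - 2n$.

\noindent$(1)$ If $e < 0$, then $K_0(X)$ is free of rank $\binom{n}{r} - 1$ and all negative $K$-groups of $X$ vanish.

\noindent$(2)$ If $e \ge 0$, then $K_{-i}(X)$ has uncountable rank for $0 \le i \le e$ and vanishes for $i > e$.
In particular, $X$ has neither a tilting object nor a Kawamata decomposition.

\noindent$(3)$ If $e \ge 1$, then $K_{-e}(X) \cong \CC$.
\end{corollary}

Up to duality, the first case consists of projective spaces, the Grassmannians $\Gr(2,n)$, and $\Gr(3,6)$, $\Gr(3,7)$, $\Gr(3,8)$.
At the other extreme, for $n = 2r$ the divisor has dimension $r^2 - 1$ and $e = r^2 - 4r$.
Thus the general vanishing $K_{-i}(X) = 0$ for $i > \dim X$, proved in~\cite{CHSW}, is asymptotically sharp already for Schubert varieties.

\section{Localization on Schubert varieties}
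\label{section:localization}

\subsection{The stratification}

Let $Y$ be either a flag variety of a reductive group or the affine Grassmannian of $\GL_n$.
Let $T \subset B$ be a maximal torus and a Borel subgroup.
In the affine case $B$ is an Iwahori subgroup, and both groups are extended by loop rotation.
Let $\lambda \colon \Gm \to T$ be a dominant cocharacter, with positive loop rotation component in the affine case.
It defines opposite parabolic subgroups $P^+ \supset B$ and $P^-$ with a finite-dimensional common Levi subgroup~$L$.
We write $U \subset B$ for the (pro)unipotent radical of $P^+$; the weights of $\lambda$ on its Lie algebra are positive.

The connected components $Y_a$ of the fixed locus $Y^\lambda$ are flag varieties of $L$.
The orbits $O_a^\pm = P^\pm \cdot Y_a$ form two partitions of $Y$.
Taking limits defines $L$-equivariant retractions $\rho^\pm \colon O_a^\pm \to Y_a$, which are (ind-)affine morphisms, and the fibers of $\rho^+$ are the $U$-orbits.
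We use two standard properties of the Bruhat and Birkhoff decompositions, see~\cite[Appendix]{KL} and~\cite[Chapter~7]{Kum}.

\begin{itemize}
\item[(a)]
The components can be numbered so that $\bigcup_{b \le a} O_b^-$ is open and contains $\overline{O_a^+}$, and so that $\overline{O_a^+} \cap O_a^- = Y_a$ as sets.
\item[(b)]
Each point of $Y_a$ has an open neighborhood $\Omega \subset Y_a$ for which there is a finite-dimensional $\lambda$-stable subgroup $U' \subset U$ such that the action map
\begin{equation*}
U' \times (\rho^-)^{-1}(\Omega) \to Y
\end{equation*}
is an open embedding that takes $U' \times \Omega$ onto $(\rho^+)^{-1}(\Omega)$.
\end{itemize}
For a $T$-fixed point, the image of the embedding in~(b) is the big cell centered at that point.
For other points one translates by $L$.

Let $X \subset Y$ be a Schubert variety, that is, the closure of a $B$-orbit.
We form the scheme-theoretic intersections
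\begin{equation*}
Z_a = X \cap Y_a,
\qquad
S_a = X \cap O_a^-,
\qquad
V_a = X \cap \bigcup_{b \le a} O_b^-,
\end{equation*}
and keep only the finitely many indices for which $Z_a$ is nonempty.
Then $V_a \setminus S_a = V_{a-1}$, and the last $V_a$ equals $X$.
We denote by $i \colon S_a \to V_a$ the closed embedding, and by $\pi \colon S_a \to Z_a$ the affine morphism induced by $\rho^-$.

Since $X$ is $U$-stable, its intersection with the chart in~(b) is
\begin{equation}
\label{eq:chart}
U' \times \pi^{-1}(Z_a \cap \Omega).
\end{equation}
So $i$ is a regular embedding, even though $X$ is singular.
It also follows that $S_a$ is reduced, and hence so is its retract $Z_a$.

\subsection{The localization formula}

Let $H \subset T$ be a torus that contains the image of $\lambda$ and is central in $L$.
It acts trivially on each $Z_a$.
We write $\Perf^H$, $K^H$ and $\HH^H$ for the category of equivariant perfect complexes and its invariants, and $R(H)$ for the representation ring.
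Let $\Perf^H_{S_a}(V_a)$ be the subcategory of complexes supported on $S_a$, and consider the functor
\begin{equation*}
\alpha_a = i_* \circ \pi^* \colon \Perf^H(Z_a) \to \Perf^H_{S_a}(V_a).
\end{equation*}

\begin{lemma}
\label{lemma:alpha}
The functor $\alpha_a$ induces isomorphisms on $K$-theory and on Hochschild homology.
\end{lemma}
\begin{proof}
The source is the orthogonal sum of the subcategories $\Perf(Z_a) \otimes \chi$ over all characters $\chi$ of~$H$.
Let $\cN$ be the normal bundle of $i$.
For $\cE,\cE' \in \Perf(Z_a)$ the complex $\RHom_{V_a}(\alpha_a\cE,\alpha_a\cE')$ has a finite equivariant filtration with factors
\begin{equation*}
\RHom_{Z_a}(\cE,\cE' \otimes \pi_*\Lambda^b\cN)[-b], \qquad b \ge 0.
\end{equation*}
The $\lambda$-weights of $\pi_*\cO_{S_a}$ are nonnegative, and its part of weight zero is $\cO_{Z_a}$.
By~\eqref{eq:chart}, locally over $Z_a$ we have $\cN \cong \operatorname{Lie}(U') \otimes \cO_{S_a}$.
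So for $b > 0$ all weights of $\pi_*\Lambda^b\cN$ are positive.

Taking invariants, we see that $\alpha_a$ is fully faithful on each $\Perf(Z_a) \otimes \chi$.
We also see that for $\chi \ne \chi'$ there are no morphisms from the image of $\Perf(Z_a) \otimes \chi$ to that of $\Perf(Z_a) \otimes \chi'$ unless $\langle \chi - \chi',\lambda \rangle > 0$.

These images generate the target.
Indeed, let $M$ be an equivariant quasicoherent complex supported on $S_a$ and right orthogonal to them.
Then $\pi_*i^!M = 0$, and hence $i^!M = 0$ because $\pi$ is affine.
Locally $i^!M$ is a shift of the tensor product of $M$ with the Koszul complex of equations of $S_a$, so $M = 0$.
Thus the images generate the category of all such supported complexes, and therefore their thick closure is the subcategory $\Perf^H_{S_a}(V_a)$ of its compact objects.

We have obtained an infinite semiorthogonal decomposition of the target.
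It remains to use that both invariants are additive and commute with filtered colimits.
\end{proof}

\begin{lemma}
\label{lemma:beta}
There is a functor $\beta_a \colon \Perf^H(V_a) \to \Perf^H(Z_a)$, commuting with twists by characters, such that $\beta_a \circ \alpha_a \cong \mathrm{id}$.
\end{lemma}
\begin{proof}
The closure of the graph of $\rho^+$ in $Y \times Y_a$ is $L$-stable.
So it is a locally trivial fibration over~$Y_a$, whose fiber over $y$ is the projective variety $\overline{U \cdot y}$.
Let $q \colon \Gamma \to Z_a$ be its restriction to $Z_a$.
The morphism $q$ is flat and proper, and $\Gamma$ is reduced.
By~(a) and the $U$-stability of $X$, the other projection is a morphism $p \colon \Gamma \to V_a$.
We set $\beta_a = q_* \circ p^*$; this functor preserves perfect complexes.

By~(a), the preimage $p^{-1}(S_a)$ lies in the graph itself, which is open in $\Gamma$.
In the charts~\eqref{eq:chart} the restriction of $p$ to the graph is the embedding
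\begin{equation*}
U' \times (Z_a \cap \Omega) \to U' \times \pi^{-1}(Z_a \cap \Omega),
\end{equation*}
while $S_a$ is the fiber over $1 \in U'$.
Hence $p$ and $i$ are Tor-independent, and their fiber product is $Z_a$, on which both $q$ and $\pi$ induce the identity.
Base change gives $q_*p^*i_*\pi^* \cong \mathrm{id}$.
\end{proof}

\begin{theorem}
\label{theorem:localization}
For every Schubert variety $X \subset Y$ there are isomorphisms of graded $R(H)$-modules
\begin{equation*}
K^H_\bullet(X) \cong \bigoplus_a K_\bullet(Z_a) \otimes R(H),
\qquad
\HH^H_\bullet(X) \cong \bigoplus_a \HH_\bullet(Z_a) \otimes R(H).
\end{equation*}
\end{theorem}
\begin{proof}
Let $E$ be $K$ or $\HH$.
The sequence $\Perf^H_{S_a}(V_a) \to \Perf^H(V_a) \to \Perf^H(V_{a-1})$ is exact up to direct summands, by the equivariant form of the Thomason--Trobaugh theorem~\cite{KR}.
So it gives a fiber sequence
\begin{equation*}
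E(\Perf^H_{S_a}(V_a)) \to E^H(V_a) \to E^H(V_{a-1}).
\end{equation*}
By Lemmas~\ref{lemma:alpha} and~\ref{lemma:beta}, the functor $\beta_a$ maps the first term isomorphically to $E^H(Z_a)$.
Hence $\beta_a$ and the restriction functor give an isomorphism $E^H(V_a) \cong E^H(Z_a) \oplus E^H(V_{a-1})$.
Since $E^H_\bullet(Z_a) = E_\bullet(Z_a) \otimes R(H)$, the theorem follows by induction on $a$.
\end{proof}

For Hochschild homology one can then forget the torus action.

\begin{corollary}
\label{corollary:delta}
The space $\bigoplus_a \HH_\bullet(Z_a)$ is isomorphic to the $\lambda$-invariant part of $\HH_\bullet(X)$.
In particular, $\delta(X) \ge \delta(Z_a)$ for every $a$.
\end{corollary}
\begin{proof}
We may assume that $\lambda$ is nontrivial, and we take $H \cong \Gm$ to be its image.
By~\cite{BFN}, the complex $\HH^H(X)$ is the complex of functions on the derived loop stack $\mathcal{L}(X/H)$.
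It is a module over the ring $\CC[t^{\pm 1}] = R(H) \otimes \CC$ of functions on $\mathcal{L}(BH) = H \times BH$.
The derived preimage of $\{1\} \times BH$ in $\mathcal{L}(X/H)$ is $(\mathcal{L}X)/H$.
So, by base change, the cone of $t - 1$ on $\HH^H(X)$ is the $H$-invariant part of $\HH(X)$.
By Theorem~\ref{theorem:localization}, the homology of this cone is $\bigoplus_a \HH_\bullet(Z_a)$.
\end{proof}

If $\lambda$ is regular, we can take $H = T$, and the $Z_a$ are the $T$-fixed points of $X$.

\begin{corollary}
\label{corollary:equivariant}
If $X$ is a Schubert variety with $c$ cells, then $K^T_\bullet(X) \cong (K_\bullet(\CC) \otimes R(T))^{\oplus c}$.
In particular, the negative equivariant $K$-groups of $X$ vanish.
If $\delta(X) > 0$, the cokernel of the forgetful map $K_0^T(X) \to K_0(X)$ has uncountable rank.
\end{corollary}
\begin{proof}
The isomorphism is a special case of Theorem~\ref{theorem:localization}.
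It shows that the image of the forgetful map is generated by $c$ elements, so the last claim follows from Theorem~\ref{theorem:paved}(2).
\end{proof}

\section{Two families of Schubert varieties}
\label{section:families}

In view of Corollary~\ref{corollary:delta}, it remains to find Schubert divisors of large Grassmannians inside fixed loci.

\subsection{Flag varieties of classical type}

For an element $w$ of the Weyl group $W$ we write $X_w = \overline{BwB/B} \subset G/B$.

\begin{theorem}
\label{theorem:typical}
Let $G$ be a simple group of type $A_\ell$, $B_\ell$, $C_\ell$ or $D_\ell$.

\noindent$(1)$ The proportion of $w \in W$ for which $K_0(X_w)$ is countable is at most $(1 - 1/8!)^{\lfloor \ell/8 \rfloor}$.
The same bound holds for the proportion of $w$ for which $X_w$ has a tilting object or a Kawamata decomposition.

\noindent$(2)$ Fix $0 < c < 1/(8 \cdot 8!)$.
The proportion of $w \in W$ for which $K_{-i}(X_w)$ has uncountable rank for all $0 \le i \le c\ell$ tends to $1$ as $\ell \to \infty$.
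\end{theorem}
\begin{proof}
The preimage of the Schubert divisor of $\Gr(4,8)$ in the variety of complete flags in $\CC^8$ is a Schubert variety $X_\sigma$ for some $\sigma \in \mathfrak{S}_8$.
By Theorem~\ref{theorem:hyperplane} and Lemma~\ref{lemma:delta} we have $\delta(X_\sigma) = 1$.

Set $m = \lfloor \ell/8 \rfloor$.
The Dynkin diagram of $G$ has a subdiagram of type $A_{\ell-1}$, hence a subdiagram $I$ of type $(A_7)^m$.
Choose a dominant cocharacter $\lambda$ that vanishes exactly on the simple roots in $I$.
The Weyl group of $L$ is then $W_I = (\mathfrak{S}_8)^m$.

Every $w \in W$ is uniquely a product $w = vu$, where $v = (v_1,\dots,v_m) \in W_I$ and $u$ is the shortest element of $W_Iw$.
The component $LuB/B$ of the fixed locus is isomorphic to $L/(B \cap L)$.
Its Bruhat cell labelled by $v' \in W_I$ lies in the cell of $G/B$ labelled by $v'u$.
Since $u$ is shortest in its coset, we have $v'u \le vu$ in the Bruhat order if and only if $v' \le v$.
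Therefore one of the schemes $Z_a$ associated with $X_w$ is
\begin{equation*}
X_w \cap LuB/B \cong X_{v_1} \times \dots \times X_{v_m}.
\end{equation*}
Corollary~\ref{corollary:delta} and Lemma~\ref{lemma:delta} now give
\begin{equation*}
\delta(X_w) \ge \#\{ j \mid v_j = \sigma \}.
\end{equation*}

If $w$ is uniformly distributed in $W$, then $v$ is uniformly distributed in $(\mathfrak{S}_8)^m$.
So the right side has the binomial distribution with $m$ trials and success probability $1/8!$.
It vanishes with probability $(1 - 1/8!)^m$, and by the law of large numbers it exceeds $c\ell$ with probability tending to~$1$.
Both claims follow from Theorem~\ref{theorem:paved}(2) and Lemma~\ref{lemma:obstruction}.
\end{proof}

\subsection{The affine Grassmannian}

We view the affine Grassmannian of $\GL_n$ as the space of $\CC[[z]]$-lattices $\Lambda \subset \CC((z))^n$, and write $\Lambda_0 = \CC[[z]]^n$.
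Let $s,t \ge 1$ and $n = s + t + 2$.
Let $X_{s,t}$ be the closure of the $\GL_n(\CC[[z]])$-orbit of the lattice
\begin{equation*}
(z^{-1}\CC[[z]])^{s} \oplus \CC[[z]]^{2} \oplus (z\CC[[z]])^{t}.
\end{equation*}

\begin{proposition}
\label{proposition:affine}
The group $K_{-i}(X_{s,t})$ has uncountable rank for $0 \le i \le (s-1)(t-1) - 4$.
In particular, if $(s-1)(t-1) \ge 4$, then $X_{s,t}$ has neither a tilting object nor a Kawamata decomposition.
\end{proposition}
\begin{proof}
By the description of orbit closures in terms of the dominance order, $X_{s,t}$ consists of the lattices $z\Lambda_0 \subset \Lambda \subset z^{-1}\Lambda_0$ such that
\begin{equation*}
\dim \Lambda/z\Lambda_0 = n + s - t
\qquad\text{and}\qquad
\dim \Lambda_0/(\Lambda \cap \Lambda_0) \le t.
\end{equation*}
Let $z\Lambda_0 \subset M \subset \Lambda_0$ be the member of the standard lattice chain with $\dim \Lambda_0/M = t + 1$.
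Choose $\lambda$ so that $P^+$ is the stabilizer of $M$.
The lattices $M \subset \Lambda \subset z^{-1}M$ with $\dim \Lambda/M = s + 1$ form a component of the fixed locus, isomorphic to $\Gr(s+1,n)$.
Such a lattice lies in $X_{s,t}$ if and only if the subspaces $\Lambda/M$ and $\Lambda_0/M$ of $z^{-1}M/M$ meet nontrivially.
Their dimensions add up to $n$, so the corresponding $Z_a$ is the Schubert divisor of $\Gr(s+1,n)$.
By Corollary~\ref{corollary:delta} and Theorem~\ref{theorem:hyperplane},
\begin{equation*}
\delta(X_{s,t}) \ge (s+1)(t+1) - 2n + 1 = (s-1)(t-1) - 3.
\end{equation*}
We conclude by Theorem~\ref{theorem:paved}(2) and Lemma~\ref{lemma:obstruction}.
\end{proof}

\end{document}
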